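\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[round]{natbib}
\usepackage{booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\phat}{\hat p}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Var}{Var}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
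\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\title{Estimation without stability: the distribution families on which\\
every data-dependent event can be estimated}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sample of $n$ labeled examples is used to select an event, such as the error region of a classifier.
When can the probability of that event be estimated with no further labels? Leave-one-out estimation
needs the selection rule to be stable, and the known methods for arbitrary rules need the domain or the
dimension to be small. We characterize the families of distributions on which \emph{every} rule can be
estimated. The characterization covers all families on an infinite input space, with finitely many labels,
that are invariant under renaming of the inputs. Unless the distribution itself can be learned, two
conditions are necessary and sufficient. The estimator must see a growing number of unlabeled inputs,
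however slowly that number grows. And the family must stay away from an explicit compact set of
\emph{flat} label laws, along any sequence whose input masses tend to zero. With two labels there is
exactly one flat law: deterministic labels in equal proportions. Thus any fixed amount of Bayes error, or
of class imbalance, makes the test error of every learning algorithm consistently estimable, with no
dependence on dimension, capacity or stability. The proof shows that a Bayesian learning curve can jump
at a single sample size only if almost all examples gain the same log-likelihood across the jump. It
applies to families that admit no sample amplification. When labels carry uniform noise of rate $\alpha$,
we also give an explicit estimator with mean squared error $O((\alpha n)^{-1/4})$, and show that the
condition $\alpha n\to\infty$ is necessary.
\end{abstract}

\section{Introduction}\label{sec:intro}

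Let $S$ be a sample of size $n$ from an unknown distribution $D$, and let a known rule $G$ turn $S$ into an
event $G(S)$. Can $D(G(S))$ be estimated? If $G(S)$ is the set of unseen values, this is the missing-mass
problem of \citet{good1953}. If $G(S)$ is the set of examples misclassified by a predictor trained on
$S$, it is the problem of estimating test error without a holdout set. \citet{feldman2026unified}
formulated the question for general rules, and \citet{gastpar2024fantastic,gastpar2024which} studied it for
learning algorithms.

The classical answers restrict the rule. The empirical frequency is accurate when $G$ does not overfit,
and the leave-one-out estimate is accurate when $G$ is stable under deletion of a point
\citep{devroye1979,feldman2026unified}. \citet{yi2026} showed, for neighborhoods of the values seen $k$
times, that deletion stability does not even determine the rate of the leave-one-out estimate, and asked
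for a characterization that goes beyond it. Some restriction is needed, because there are rules that no
estimator can handle \citep{gastpar2024fantastic,feldman2026unified}.

One can instead restrict the distribution and allow every rule. \citet{feldman2026amplification} proved
that every rule can be estimated on a domain of size $o(n^2/\log^2n)$, and for Gaussian means in dimension
$o(n^{4/3})$. They raised the question of which other families of distributions have this property. We
answer it for all families of labeled distributions that make no assumption about the names of the
inputs. The answer has nothing to do with the size of the domain. It depends on the labels, and it shows
that the known impossibility results for test error rest on a very special configuration.

\paragraph{Results.}
The estimator sees $S$ and $m\ge0$ unlabeled inputs. The \emph{label law} of $D$ is the distribution of
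the vector of conditional label probabilities at a random input. We call a label law \emph{flat} if it can
be produced by ruling out labels in such a way that every surviving label has its probability multiplied
by one and the same constant $C>1$ (Definition~\ref{def:flat}).

Theorem~\ref{thm:main} is the characterization. If a family does not approach a flat law along
distributions with vanishing input masses, then the worst-case risk over all rules tends to zero as
$n,m\to\infty$. If a renaming-invariant family does approach a flat law in this way, then at every sample
size some learning algorithm has a test error that cannot be estimated, whatever the number of unlabeled
inputs. If $m$ stays bounded, every rule can be estimated on a renaming-invariant family only when $D$
itself can be learned.

Proposition~\ref{prop:flat} and Corollary~\ref{cor:binary} make the criterion concrete. A label law is not
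flat if some class has probability above $1/2$, or if all labels are possible on a set of inputs of
positive mass. For binary classification, the only obstruction is therefore a problem that is both
noiseless and balanced. If the Bayes error is at least $1\%$, or if one class has probability at least
$51\%$, then the test error of every algorithm can be estimated consistently, uniformly over all such
distributions. Theorem~\ref{thm:noise} treats uniform label noise of rate $\alpha$ by an explicit estimator
with a polynomial rate, and locates the threshold at $\alpha n\to\infty$.

\paragraph{The idea.}
By the minimax theorem, a rule that cannot be estimated yields a prior under which the Bayes log-loss
drops by a constant between $n$ and $n+1$ examples. The total drop over all sample sizes is bounded, so
we can find a short window around $n$ with a much longer stretch on each side where the loss barely
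moves. The predictive distributions $q^-$ and $q^+$ just before and just after the window can then be
reproduced without using the examples that arrive shortly before the window. Those examples are so
numerous that the Bayes predictor hardly reacts if one of them is drawn from a reweighted version of $D$.
A symmetry of Bayes' rule turns this into the statement that $\log(q^+/q^-)$ is nearly uncorrelated, under
$D$, with the reweighting function. We are free to choose that function using $\log(q^+/q^-)$ itself.
Hence $q^+/q^-$ is nearly constant on the support of $D$, which in the limit is flatness. Conversely, a
flat law gives a code whose decoding time does not fluctuate, and the code can be sized so that exactly
two candidates remain after $n$ examples with constant probability.

\paragraph{What is not claimed.}
We characterize families on which all rules can be estimated. Which individual rules can be estimated on
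all distributions remains open. The positive part of Theorem~\ref{thm:main} is an existence statement, and
the rate that its proof gives is very slow (Remark~\ref{rem:rate}). Only Theorem~\ref{thm:noise} provides
an efficient estimator. The label set is finite and fixed, and in Theorem~\ref{thm:main} the family does
not change with $n$. The necessity statements use invariance under renaming; the sufficiency statements
do not.

Section~\ref{sec:setting} gives the definitions and the results. Sections~\ref{sec:upper}
to~\ref{sec:noise} prove them, and Section~\ref{sec:related} covers earlier work and open problems.

\section{Setting and main results}\label{sec:setting}

\subsection{Setting}

Inputs lie in $\N$, which stands for any countably infinite set. Labels lie in $[K]=\{1,\dots,K\}$ with
$K\ge2$, and $\Delta$ is the simplex of distributions on $[K]$. A distribution $D$ on $\cZ=\N\times[K]$ has
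input marginal $\nu=\nu_D$ and conditional label probabilities
$\eta(x)=(\eta(y\mid x))_{y\in[K]}\in\Delta$. We write $Dg$ for the mean of $g$ under $D$. Logarithms are
natural, and $A$ denotes a positive constant that depends only on $K$ and may change between occurrences.

\begin{definition}[Rule, target, risk]\label{def:risk}
A rule is any function $G\colon\cZ^n\to[0,1]^{\cZ}$. Its target is $\theta=D\,G(S)$, where $S\sim D^n$. An
estimator $\phat$ is a function of $S$ and of $m$ further independent inputs drawn from $\nu$. For a
nonempty family $\cP$ of distributions on $\cZ$, put
\[
R_{n,m}(\cP)=\sup_G\ \inf_{\phat}\ \sup_{D\in\cP}\ \E(\phat-\theta)^2 .
\]
\end{definition}

The estimator may depend on $G$, $\cP$, $n$ and $m$. It may also be randomized, since averaging over its
coins can only reduce the risk. A learning algorithm $S\mapsto f_S$ corresponds to the rule
$G(S)(x,y)=\1\{f_S(x)\ne y\}$, whose target is the test error. The case $m=0$ is the model of
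\citet{feldman2026unified}. If $\nu$ is known, the estimator can generate the unlabeled inputs itself, so
our upper bounds then hold in that model too.

\begin{definition}[Symmetry, diffuse mass, diffuse limits]\label{def:family}
A family $\cP$ is \emph{symmetric} if it is closed under renaming the inputs by any injection $\N\to\N$.
Its \emph{diffuse mass} is
\[
\beta(\cP)=\lim_{\kappa\downarrow0}\ \sup_{D\in\cP}\ \nu_D\{x:\nu_D(x)\le\kappa\}.
\]
The \emph{label law} of $D$ is the law of $\eta(X)$ for $X\sim\nu$. A probability measure $\lambda$ on
$\Delta$ is a \emph{diffuse limit} of $\cP$ if it is the weak limit of the label laws of some $D_r\in\cP$
with $\max_x\nu_{D_r}(x)\to0$.
\end{definition}

Constraints on the Bayes error, the class proportions, the noise profile, the support size or the entropy
all define symmetric families.

\begin{definition}[Flat law]\label{def:flat}
A probability measure $\lambda$ on $\Delta$ is \emph{flat} if there are a constant $C>1$ and
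$\Delta$-valued random vectors $U,V,W$ with $W\sim\lambda$ such that, almost surely,
\begin{equation}\label{eq:flat}
\E[V\mid U]=U,\qquad \E[W\mid U,V]=V,\qquad V_y\in\{0,\,CU_y\}\quad\text{for all }y\in[K].
\end{equation}
\end{definition}

Thus $U,V,W$ are successively finer forecasts of the label. The step from $U$ to $V$ deletes some labels
and gains exactly $\log C$ in log-likelihood, whichever label occurs.

\paragraph{Known bounds.}
For a rule invariant under reordering of $S$, the leave-one-out estimate has risk at most $1/(2n)$ plus
three times a deletion-stability coefficient \citep[Theorem~5.1]{feldman2026unified}. That coefficient can
be of constant order for an arbitrary rule. For an arbitrary rule on a domain of size $d$,
\citet{feldman2026amplification} obtain risk $O(d^{1/4}n^{-1/2}\sqrt{\log(1+d/n)})$, which gives nothing once
$d\ge n^2$. In the other direction, \citet{feldman2026unified} select the best of $2^n+1$ binary coordinates
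and prove a lower bound of $1/64$.

\subsection{Main results}

\begin{theorem}[Characterization]\label{thm:main}
Let $\cP$ be a nonempty family of distributions on $\N\times[K]$.
\begin{enumerate}
\item[(a)] If no diffuse limit of $\cP$ is flat, then $R_{n,m}(\cP)\to0$ as $\min\{n,m\}\to\infty$.
\item[(b)] If $\cP$ is symmetric and has a flat diffuse limit, then $R_{n,m}(\cP)\ge1/(4K^6)$ for all $n\ge1$
and $m\ge0$. For each $n$, the test error of one learning algorithm gives this bound for all $m$.
\item[(c)] If $\cP$ is symmetric, then $R_{n,m}(\cP)\ge2^{-m}\beta(\cP)^2/64$ for all $n\ge1$ and $m\ge0$. If
$\beta(\cP)=0$, then $R_{n,0}(\cP)\to0$.
\end{enumerate}
Consequently, for a symmetric family and any sequence $m_n$, we have $R_{n,m_n}(\cP)\to0$ if and only if
either $\beta(\cP)=0$, or $m_n\to\infty$ and no diffuse limit of $\cP$ is flat.
\end{theorem}

The case $\beta(\cP)=0$ is the trivial one, in which the empirical distribution approaches $D$ in total
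variation. The main content is part~(a).

\begin{proposition}[Flat laws]\label{prop:flat}
\leavevmode
\begin{enumerate}
\item[(a)] In~\eqref{eq:flat} one always has $K/(K-1)\le C\le K$. The set of flat laws is compact.
\item[(b)] If $W$ has a flat law, then $\min_yW_y=0$ almost surely and $\E W_y\le1/2$ for every $y$.
\item[(c)] A law carried by the vertices of $\Delta$ is flat if and only if no vertex has probability above
$1/2$.
\item[(d)] For $K=2$, the only flat law gives probability $1/2$ to each vertex.
\end{enumerate}
\end{proposition}

\begin{corollary}[Noise or imbalance suffices]\label{cor:binary}
Suppose that
\[
\inf_{D\in\cP}\Bigl[\E\min_y\eta(y\mid X)+\bigl(\max_y\Pr\{Y=y\}-\tfrac12\bigr)_+\Bigr]>0 .
\]
Then $R_{n,m}(\cP)\to0$ as $\min\{n,m\}\to\infty$. If $K=2$ and $\cP$ is symmetric, this convergence fails if
and only if $\cP$ contains a sequence along which the largest input mass tends to $0$, the Bayes error
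tends to $0$, and $\Pr\{Y=1\}$ tends to $1/2$.
\end{corollary}

Table~\ref{tab:examples} gives examples. Its last row shows that with three labels noise alone is not
enough.

\begin{table}[ht]
\centering
\begin{tabular}{clc}
\toprule
$K$ & Label law & Every rule estimable?\\
\midrule
2 & deterministic, class probabilities $(0.5,0.5)$ & no\\
2 & deterministic, class probabilities $(0.51,0.49)$ & yes\\
2 & any law with Bayes error at least $0.01$ & yes\\
3 & deterministic, class probabilities $(0.5,0.3,0.2)$ & no\\
3 & deterministic, class probabilities $(0.6,0.2,0.2)$ & yes\\
3 & uniform on a pair of labels, all three pairs equally likely & no\\
\bottomrule
\end{tabular}
\caption{Theorem~\ref{thm:main} for the family of all distributions with the stated label law, when
$n,m\to\infty$. In the last row $U$ is uniform on $[3]$, $V=W$ and $C=3/2$.}
\label{tab:examples}
\end{table}

For $0<\alpha\le1$ let $\cP_\alpha$ consist of all $D$ with $\eta(y\mid x)\ge\alpha/K$ for all $x$ and $y$.
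These arise from arbitrary distributions by replacing the label with a uniform one with probability
$\alpha$.

\begin{theorem}[Uniform label noise]\label{thm:noise}
Let $T$ be an integer with $1\le T\le\sqrt{\alpha n}$. There is an explicit randomized estimator that uses at
most $2T$ unlabeled inputs, runs the rule on at most $T$ samples, and has risk at most $\sqrt{K/T}$ for every
rule and every $D\in\cP_\alpha$. Conversely,
\[
R_{n,m}(\cP_\alpha)\ge\tfrac1{64}(1-\alpha)^{n+2}\qquad\text{for all }m,
\]
already for the test error of a learning algorithm and a known marginal. Hence, if $m_n\to\infty$ and
$\alpha_n\le1/2$, then $R_{n,m_n}(\cP_{\alpha_n})\to0$ if and only if $\alpha_nn\to\infty$.
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}(a)}\label{sec:upper}

\subsection{Priors and predictive distributions}

\begin{lemma}[Reduction to a prior]\label{lem:minimax}
For each rule $G$, the quantity $\inf_{\phat}\sup_{D\in\cP}\E(\phat-\theta)^2$ equals the supremum of the
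Bayes risk over finitely supported priors on $\cP$.
\end{lemma}

\begin{proof}
We may restrict to estimators with values in $[0,1]$. The set of possible observations is countable, so
these estimators form a convex set that is compact and metrizable under pointwise convergence. The
prior-averaged risk is convex in the estimator, continuous in it by dominated convergence, and affine in
the prior. By the minimax theorem of \citet{fan1953}, the infimum and supremum can be exchanged for any
function that is convex and lower semicontinuous in a compact variable and concave in the other.
\end{proof}

Fix a finitely supported prior and draw $D$ from it. Given $D$, all labeled observations below are
independent draws from $D$, all unlabeled ones are independent draws from $\nu$, and $Z=(X,Y)$ is one
further draw from $D$. Expectations include the draw of $D$. We may introduce more observations than the
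estimator receives, since they serve only in the analysis.

For a finite list $F$ of labeled and unlabeled observations, let
\[
q_F(y\mid x)=\Pr\{Y=y\mid X=x,\ F\},
\]
and take $q_F(\cdot\mid x)$ uniform if the conditioning event has probability zero. We write $q_F(z)$ when
$z=(x,y)$, and $F+z$ or $F+x$ for $F$ extended by one observation. By Bayes' formula, $q_F$ does not depend
on the order of $F$. Almost surely it is positive on the support of $D$. If $F$ has $t$ labeled and $j$
unlabeled observations, put
\[
h(t,j)=-\E\log q_F(Z).
\]
This is the conditional entropy of $Y$ given $(X,F)$. It lies in $[0,\log K]$ and is nonincreasing in $t$
and in $j$. Let $b=\log K+2$.

\begin{lemma}[Log-loss bounds]\label{lem:info}
For every list $F$ we have $\E(\log q_F(Z))^2\le b^2$. If $F'$ extends $F$ and
$I=\E\log(q_{F'}(Z)/q_F(Z))$, then
\[
I=\E\KL\bigl(q_{F'}(\cdot\mid X)\,\big\Vert\,q_F(\cdot\mid X)\bigr),\qquad
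\E\abs[\big]{\log q_{F'}(Z)-\log q_F(Z)}\le b\sqrt I .
\]
\end{lemma}

\begin{proof}
Given $(F,X)$, the label has law $q_F(\cdot\mid X)$. Hence $\Pr\{q_F(Z)<e^{-u}/K\}\le e^{-u}$ for $u\ge0$, and
the $L^2$ norm of $\log q_F(Z)$ is at most $\log K+\sqrt2$. Given $(F',X)$, the label has law
$q_{F'}(\cdot\mid X)$, which gives the formula for $I$. By $\log u\le u-1$, the negative part of
$\log(q_{F'}(Z)/q_F(Z))$ has mean at most the expected total variation distance between the two forecasts.
Pinsker's inequality bounds this by $\sqrt{I/2}$. The mean absolute value is thus at most $I+\sqrt{2I}$,
which is at most $b\sqrt I$ because $I\le\log K$.
\end{proof}

For $g\colon\cZ\to[0,1]$, the error made by using $q_F$ in place of $\eta$ is
\[
e_F(g)=\sum_x\nu(x)\sum_y\bigl(\eta(y\mid x)-q_F(y\mid x)\bigr)g(x,y).
\]

\begin{lemma}[Calibration]\label{lem:calibration}
Let $F$ have $t$ labeled and $j$ unlabeled observations, and put $\tau=\sqrt{(h(t,j)-h(t+1,j))/2}$. For every
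$g\colon\cZ\to[0,1]$ that is determined by $F$,
\[
\E\,e_F(g)^2\le\tau,\qquad\text{and}\qquad
\E\sum_x\nu(x)^2\norm{\eta(x)-q_F(\cdot\mid x)}_2^2\le4K\tau .
\]
\end{lemma}

\begin{proof}
Let $r(x,y)=g(x,y)-\sum_{y'}q_F(y'\mid x)g(x,y')$. Then $\abs r\le1$ and $e_F(g)=Dr$. With another draw $Z'$
from $D$, we have $\E e_F(g)^2=\E[r(Z')r(Z)]$. Moreover
\[
\E[r(Z)\mid F,Z',X]=\sum_y\bigl(q_{F+Z'}(y\mid X)-q_F(y\mid X)\bigr)g(X,y).
\]
The absolute value of this sum is at most the total variation distance between the two forecasts. Pinsker's
and Jensen's inequalities give the first bound.

For the second, fix $y_0$ and apply the first bound to $g(x,y)=\sigma_x\1\{y=y_0\}$, where the $\sigma_x$
are independent fair bits. The mean of $e_F(g)^2$ over the bits is at least its variance, which is
$\frac14\sum_x\nu(x)^2(\eta(y_0\mid x)-q_F(y_0\mid x))^2$. Now sum over $y_0$.
\end{proof}

\subsection{An exchange inequality}

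Fix a number $j$ of unlabeled observations. Let $F_t$ consist of these and of labeled observations
$Z_1,\dots,Z_t$. Write
\[
q_t=q_{F_t},\qquad h_t=h(t,j),\qquad \iota_t=h(t,j)-h(t,j+1).
\]
Let $S^\circ$ be a separate block of labeled observations. The next lemma says that the gain in
log-likelihood from one more example is nearly uncorrelated with any function that was fixed long before.
That function may depend on the unknown $D$.

\begin{lemma}[Exchange inequality]\label{lem:exchange}
Let $s\le t$, and let $\varphi\colon\cZ\to[-2,2]$ be determined by $(D,F_s,S^\circ)$, with $D\varphi=0$ and
$D\varphi^2\le1$. Then
\[
\abs[\Big]{\E\Bigl[\varphi(Z)\log\frac{q_{t+1}(Z)}{q_t(Z)}\Bigr]}\le\frac b{\sqrt{t-s+1}}+4b\sqrt{\iota_t}.
\]
\end{lemma}

\begin{proof}
Write $F=F_t$ and $Z'=(X',Y')=Z_{t+1}$. The conditional probability of the pair $(Y,Y')$ given $(F,X,X')$
can be factored in either order, so
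\[
q_{F+X'}(Z)\,q_{F+Z}(Z')=q_{F+X}(Z')\,q_{F+Z'}(Z).
\]
Therefore
\begin{equation}\label{eq:swap}
\log\frac{q_{F+Z'}(Z)}{q_F(Z)}=\log\frac{q_{F+Z}(Z')}{q_F(Z')}
+\log\frac{q_{F+X'}(Z)}{q_F(Z)}-\log\frac{q_{F+X}(Z')}{q_F(Z')}.
\end{equation}
By Lemma~\ref{lem:info}, each of the last two terms has mean absolute value at most $b\sqrt{\iota_t}$. After
multiplication by $\varphi(Z)$ they contribute at most $4b\sqrt{\iota_t}$.

Given $(D,F_s,S^\circ)$, the points $Z_{s+1},\dots,Z_t,Z,Z'$ are independent with law $D$. Since
$D\varphi=0$, it follows that $\E[\varphi(Z)\log q_F(Z')]=0$. The remaining quantity $\log q_{F+Z}(Z')$ is a
symmetric function of the $t-s+1$ points $Z_{s+1},\dots,Z_t,Z$. If $\bar\varphi$ is the average of $\varphi$
over these points, then
\[
\E\bigl[\varphi(Z)\log q_{F+Z}(Z')\bigr]=\E\bigl[\bar\varphi\,\log q_{F+Z}(Z')\bigr].
\]
We have $\E\bar\varphi^2\le1/(t-s+1)$. The Cauchy--Schwarz inequality and Lemma~\ref{lem:info} bound the
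right side in absolute value by $b/\sqrt{t-s+1}$.
\end{proof}

\subsection{A jump between two quiet stretches}

For an integer $L\ge2$ define
\[
w_1=L,\qquad w_{i+1}=2w_i^3,\qquad w_*=w_{L+1},\qquad N_L=Lw_*^2 .
\]

\begin{lemma}[Constant likelihood gain]\label{lem:structure}
Suppose $\min\{n,m\}\ge N_L$. For every finitely supported prior there are lists $F^-$ and $F^+$, the second
extending the first, with the following properties. Put $q^\pm=q_{F^\pm}$, $\Lambda=\log(q^+/q^-)$ and
$c=D\Lambda$.
\begin{enumerate}
\item[(i)] The Bayes risk of every rule is at most $\sqrt{\E c/2}+1/(2m)$. Also $\E c^2\le4b^2$.
\item[(ii)] $\E\,D\abs{\Lambda-c}\le A/\sqrt L$.
\item[(iii)] For $F\in\{F^-,F^+\}$ and every $g\colon\cZ\to[0,1]$ determined by $F$, both $\E e_F(g)^2$ and
$\E\sum_x\nu(x)^2\norm{\eta(x)-q_F(\cdot\mid x)}_2^2$ are at most $A/\sqrt L$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Choice of the number of unlabeled inputs.} For each $t$, the differences $h(t,j)-h(t,j+1)$ are
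nonnegative and their sum over $j$ is at most $\log K$. Hence some integer $0\le j\le m/2$ satisfies
$\sum_{t=n-w_*}^{n+w_*-1}\iota_t\le4w_*(\log K)/m$. Fix this $j$. By the Cauchy--Schwarz inequality and
$m\ge Lw_*^2$,
\begin{equation}\label{eq:iota}
\sum_{t=n-w_*}^{n+w_*-1}\sqrt{\iota_t}\le\sqrt{8(\log K)/L}.
\end{equation}

\emph{Choice of the scale.} The intervals $[n-w_i^3,n-w_i]$ and $[n+w_i,n+2w_i^3]$, for $1\le i\le L$, lie in
$[0,\infty)$ and have disjoint interiors. The sequence $h_t$ drops by at most $\log K$ in total. So for some
$i$, with $w=w_i\ge L$ and $k=w^3$,
\begin{equation}\label{eq:quiet}
\delta:=(h_{n-k}-h_{n-w})+(h_{n+w}-h_{n+2k})\le\frac{\log K}L .
\end{equation}
Let $S^\circ$ have $k+w$ points, and set
\[
F^-=F_{n-k},\qquad F^+=F_{n-k}+S^\circ .
\]
Thus $F^+$ has $n+w$ labeled points, and it contains none of $Z_{n-k+1},\dots,Z_{n+w}$.

\emph{Proof of (iii).} Both $h_{n-k}-h_{n-k+1}$ and $h_{n+w}-h_{n+w+1}$ are at most $\delta$. Apply
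Lemma~\ref{lem:calibration}.

\emph{Proof of (i).} Identify $F_n$ with $S$ and the first $j$ unlabeled inputs. Estimate $\theta$ by the
average of $\sum_yq_n(y\mid x)G(S)(x,y)$ over the other $m-j\ge m/2$ unlabeled inputs $x$. Given $(D,F_n)$,
this average has mean $\theta-e_{F_n}(G(S))$ and variance at most $1/(2m)$. By Lemma~\ref{lem:calibration},
its prior-averaged risk is at most $\sqrt{(h_n-h_{n+1})/2}+1/(2m)$. Finally,
\[
h_n-h_{n+1}\le h_{n-k}-h_{n+w}=\E c,\qquad \E c^2\le\E\Lambda(Z)^2\le4b^2 .
\]

\emph{Proof of (ii).} We first compare $\Lambda$ with the actual gain across the window $[n-w,n+w]$. The list
$F^*=F_{n+w}+S^\circ$ extends both $F_{n+w}$ and $F^+$, and it has $n+k+2w\le n+2k$ labeled points. Apply
Lemma~\ref{lem:info} and~\eqref{eq:quiet} to the three pairs $(F^-,F_{n-w})$, $(F_{n+w},F^*)$ and
$(F^+,F^*)$. This gives
\begin{equation}\label{eq:compare}
\E\abs[\Big]{\Lambda(Z)-\log\frac{q_{n+w}(Z)}{q_{n-w}(Z)}}\le3b\sqrt\delta .
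\end{equation}
On the support of $D$ define
\[
\varphi=\sign(\Lambda-c)-D\sign(\Lambda-c),
\]
and put $\varphi=0$ elsewhere. This function is determined by $(D,F_{n-k},S^\circ)$, and it satisfies the
hypotheses of Lemma~\ref{lem:exchange} with $s=n-k$. Since $D\varphi=0$ and $D(\Lambda-c)=0$,
\[
D(\varphi\Lambda)=D\bigl(\varphi(\Lambda-c)\bigr)=D\abs{\Lambda-c}.
\]
Sum Lemma~\ref{lem:exchange} over the $2w$ values $n-w\le t<n+w$, for which $t-s+1\ge w^3/2$. The logarithms
telescope to the one in~\eqref{eq:compare}. Using $\abs\varphi\le2$, we obtain
\[
\E\,D\abs{\Lambda-c}=\E[\varphi(Z)\Lambda(Z)]
\le6b\sqrt\delta+2w\cdot\frac{b\sqrt2}{w^{3/2}}+4b\sum_{t=n-w}^{n+w-1}\sqrt{\iota_t}.
\]
Each term is at most $A/\sqrt L$, by~\eqref{eq:quiet}, $w\ge L$ and~\eqref{eq:iota} respectively.
\end{proof}

\subsection{Completion of the proof}

Suppose that $R_{n_r,m_r}(\cP)>\varepsilon>0$ for a sequence with $\min\{n_r,m_r\}\to\infty$. We construct a
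flat diffuse limit. Lemma~\ref{lem:minimax} gives, for each $r$, a rule and a finitely supported prior on
$\cP$ with Bayes risk above $\varepsilon$. Apply Lemma~\ref{lem:structure} with $L=L_r\to\infty$. We usually
omit the index $r$.

\emph{The gain stays positive.} By (i), for large $r$ we have $\E c\ge2c_0$, where $c_0=\varepsilon^2/4$. Hence
\[
c_0\le\E[c\,\1\{c\ge c_0\}]\le2b\sqrt{\Pr\{c\ge c_0\}} .
\]
Also $\Pr\{c>c_1\}\le4b^2/c_1^2$ for every $c_1>0$. So we can fix $c_1$ such that the event
$\{c_0\le c\le c_1\}$ has probability bounded away from zero for large $r$.

\emph{Choice of one outcome.} Given $(D,F^+)$, let $\mu$ be the law on $\Delta^3$ of
\[
(U,V,W)=\bigl(q^-(\cdot\mid X),\ q^+(\cdot\mid X),\ \eta(X)\bigr),\qquad X\sim\nu .
\]
Consider the random quantities
\begin{equation}\label{eq:defects}
\begin{gathered}
\int(W_y-V_y)\,\psi(U,V)\,d\mu,\qquad\int(W_y-U_y)\,\psi'(U)\,d\mu,\\
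D\abs{\Lambda-c},\qquad\sum_x\nu(x)^2\norm{\eta(x)-q^\pm(\cdot\mid x)}_2^2,
\end{gathered}
\end{equation}
where $y\in[K]$ and $\psi,\psi'$ range over monomials in the coordinates of their arguments. The first has
the form $e_{F^+}(g)$ with $g$ determined by $F^+$, and the second has the form $e_{F^-}(g)$ with $g$
determined by $F^-$. By (ii) and (iii), each of these countably many quantities tends to zero in
probability. A diagonal argument therefore selects one outcome $(D_r,F_r^+)$ for each large $r$, such that
$c\in[c_0,c_1]$ and every quantity in~\eqref{eq:defects} tends to zero along the selected outcomes. Passing
to a subsequence, we may assume that $e^c\to C>1$ and that $\mu$ converges weakly to some $\mu_\infty$.

\emph{The limit is flat.} Monomials span a dense subspace of the continuous functions. Hence
$\E[W\mid U,V]=V$ and $\E[W\mid U]=U$ under $\mu_\infty$, and so $\E[V\mid U]=U$. For positive $a,a'$ we have
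$\abs{a-a'}\le\max\{a,a'\}\abs{\log(a/a')}$. It follows that
\begin{equation}\label{eq:gain}
\int\sum_yW_y\abs{V_y-e^cU_y}\,d\mu\le e^c\,D\abs{\Lambda-c}\longrightarrow0 .
\end{equation}
Thus $\sum_y\E W_y\abs{V_y-CU_y}=0$ under $\mu_\infty$. Conditioning on $(U,V)$ replaces $W_y$ by $V_y$, so
$V_y\in\{0,CU_y\}$ almost surely. This proves~\eqref{eq:flat}. The law of $W$ under $\mu_\infty$ is therefore
flat, and it is the limit of the label laws of the $D_r\in\cP$.

\emph{The limit is diffuse.} Suppose that $\nu_{D_r}(x_r)\ge\kappa>0$ along a subsequence. By the last
quantity in~\eqref{eq:defects}, both $q^-(\cdot\mid x_r)-\eta(x_r)$ and $q^+(\cdot\mid x_r)-\eta(x_r)$ tend to
zero. The input $x_r$ alone then contributes at least
\[
\kappa(C-1)\sum_y\eta(y\mid x_r)^2-o(1)\ge\frac{\kappa(C-1)}K-o(1)
\]
to the left side of~\eqref{eq:gain}, a contradiction. Hence $\max_x\nu_{D_r}(x)\to0$, and $\cP$ has a flat
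diffuse limit.\qed

\begin{remark}[A rate]\label{rem:rate}
Suppose $\E\min_y\eta(y\mid X)\ge\omega>0$ throughout $\cP$; for $K=2$ this is a lower bound on the Bayes
error. At each $x$, some label satisfies $q^+(y\mid x)\le q^-(y\mid x)$. Therefore
$D\abs{\Lambda-c}\ge\omega c$, and Lemma~\ref{lem:structure} gives $\E c\le A/(\omega\sqrt L)$. Since
$\sqrt2\,w_*=(\sqrt2L)^{3^L}$, we have $\log\log N_L=O(L)$. Thus, for $N=\min\{n,m\}\ge3$,
\[
R_{n,m}(\cP)\le A\,\omega^{-1/2}(\log\log N)^{-1/4}.
\]
\end{remark}

\section{Flat laws}\label{sec:flat}

Let $(U,V,W)$ and $C$ satisfy~\eqref{eq:flat}, and let $B=\supp V$. Then $B\subseteq\supp U$ and
$V_y=CU_y\1\{y\in B\}$. Summing over $y$ and conditioning on $U$ give, respectively,
\begin{equation}\label{eq:design}
U(B)=\frac1C,\qquad\qquad\Pr\{y\in B\mid U\}=\frac1C\quad\text{whenever }U_y>0 .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:flat}]
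(a) Given $U$, a label with $U_y>0$ lies in $B$ with positive probability, and it lies outside $B$ with
positive probability. By~\eqref{eq:design},
\begin{equation}\label{eq:maxU}
\frac1K\le\max_yU_y\le\min\Bigl\{\frac1C,\ 1-\frac1C\Bigr\}\qquad\text{almost surely}.
\end{equation}
This gives the range of $C$. The conditions~\eqref{eq:flat} say that certain continuous functions of
$(U,V,W,C)$ have mean zero, the last being $\sum_yV_y\abs{V_y-CU_y}$. They are preserved under weak limits
with $C$ in that range, so the flat laws form a compact set.

(b) From~\eqref{eq:maxU}, $\E W_y=\E U_y\le1/2$. Since $\E[W\mid U,V]=V$, the vector $W$ vanishes outside $B$
almost surely, and $B\ne[K]$ because $U(B)<1$.

(c) Necessity follows from (b). Conversely, let the vertex probabilities $p_y$ be at most $1/2$. The
extreme points of $\{v\in[0,1]^K:\sum_yv_y=2\}$ are the indicators of pairs. Hence $p=\E U$, where $U$ is the
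uniform distribution on a suitable random pair of labels. Let $V=W$ be the vertex at a uniformly chosen
member of that pair. Then~\eqref{eq:flat} holds with $C=2$.

(d) For $K=2$, part (b) forces $W$ to be a vertex with mean $(1/2,1/2)$. This law is flat by (c).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:binary}]
The bracketed quantity is a weakly continuous function of the label law. It vanishes on flat laws by
Proposition~\ref{prop:flat}(b), so Theorem~\ref{thm:main}(a) applies. For $K=2$, the label laws of a sequence
converge to the unique flat law exactly when the Bayes error tends to $0$ and $\Pr\{Y=1\}\to1/2$. The second
assertion thus follows from parts (a) and (b) of Theorem~\ref{thm:main}.
\end{proof}

\section{Lower bounds}\label{sec:lower}

Both lower bounds hide a code in the names of the inputs. They extend the coordinate-selection example of
\citet{feldman2026unified}. We use the following elementary estimate. If $0<p<1$ and $M=\lceil1/p\rceil$,
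then
\begin{equation}\label{eq:one}
\Pr\{\operatorname{Bin}(M,p)=1\}=Mp(1-p)^{M-1}\ge(1-p)^{1/p},
\end{equation}
and the right side is decreasing in $p$.

\subsection{Random renaming}

Fix a finite set $\cM$ of \emph{marks}, and identify the input space with the disjoint union of
$\cM\times\N$ and $\N$. Let $\cP$ be symmetric and $D_0\in\cP$. Let $I$ be a finite set of at least $n+m$
inputs, each of mass at most $\kappa$ under $D_0$. Draw independent marks $M_a\sim Q_a$ for $a\in I$, where the
$Q_a$ are given distributions on $\cM$. Independently draw a uniform permutation $\sigma$ of $I$. Rename
$a\in I$ as $(M_a,\sigma(a))$, and call $\sigma(a)$ its \emph{tag}. All other inputs keep their names. The
result is a random $D\in\cP$.

In the \emph{decoupled experiment}, the $n+m$ observations are drawn from $D_0$. Each one whose input $a$ lies
in $I$ is shown with a fresh independent mark from $Q_a$ and with a tag. The tags are sampled uniformly from
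$I$ without replacement, independently of everything else, so they carry no information.

\begin{lemma}[Renaming]\label{lem:rename}
Averaged over the renaming, the law of the $n+m$ observations from $D$ is within total variation distance
$(n+m)^2\kappa$ of the decoupled experiment. If a fixed $g\colon\cZ\to[0,1]$ does not depend on the tag, then
$\Var(Dg)\le\kappa$.
\end{lemma}

\begin{proof}
Condition on the underlying draws from $D_0$. The two experiments have the same conditional law unless some
$a\in I$ is drawn twice, which has probability at most $\binom{n+m}2\kappa$. Up to an additive constant, $Dg$
is a sum of independent terms in $[0,\nu_{D_0}(a)]$, $a\in I$, and $\sum_{a\in I}\nu_{D_0}(a)^2\le\kappa$.
\end{proof}

Below, $n$, $m$ and the rule are fixed, and $o(1)$ refers to a sequence of distributions $D_r$ used in the
role of $D_0$. Estimators may be assumed to take values in $[0,1]$.

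\subsection{Proof of Theorem~\ref{thm:main}(b)}

Let $(U,V,W)$ and $C$ satisfy~\eqref{eq:flat}. Let $D_r\in\cP$ have largest input mass tending to zero and
label laws converging to the law of $W$. Put $J=\lceil C^n\rceil+1$, and choose a label $y_0$ with
$\E W_{y_0}\ge1/K$.

\emph{The algorithm.} A mark is a list $(B_1,\dots,B_J)$ of nonempty subsets of $[K]$. On a marked input, the
classifier $f_i$ returns $y_0$ if $y_0\in B_i$, and $\min B_i$ otherwise. On other inputs it returns $1$. Call
an index $i$ \emph{consistent} if every marked example in $S$ has its label in its own set $B_i$. The
algorithm outputs $f_{\hat\imath}$, where $\hat\imath$ is the least consistent index, or $1$ if there is none.
It is equivalent, and more convenient, to estimate its accuracy rather than its error.

\emph{The prior.} Choose finite sets $I_r$ with $\nu_{D_r}(I_r)\to1$. Weak convergence on the compact set
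$\Delta$ lets us couple an input $a\sim\nu_{D_r}$ with $(U,V,W)$ so that $\E\norm{\eta_{D_r}(a)-W}_1\to0$. Draw a
hidden index $j$ uniformly from $[J]$. To generate the mark of $a$, draw $(U,V^j,W)$ from the conditional law
of $(U,V,W)$ given $a$. Then draw $V^i$, $i\ne j$, independently from the conditional law of $V$ given $U$,
and set $B_i=\supp V^i$ for all $i$. Apply the random renaming to $D_r$ and $I_r$.

\emph{The limiting experiment.} Apply Lemma~\ref{lem:rename} given $j$. In the decoupled experiment, replacing
the label probabilities $\eta_{D_r}(a)$ by $W$ and discarding the possibility $a\notin I_r$ costs $o(1)$ in
total variation. We also reveal $(U,V^1,\dots,V^J)$ for every observation, which can only help the estimator.
Since $\E[W\mid U,V^1,\dots,V^J]=V^j$, the resulting observations are independent and have the following law.
The vectors $V^1,\dots,V^J$ are conditionally independent copies of $V$ given $U$, and the label is drawn from
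$V^j$. Unlabeled observations have the same law for all $j$, so they carry no information.

Let $p_*=\E V^i_{f_i}$, which does not depend on $i$. Then $p_*\ge\E V_{y_0}\ge1/K$. For $i\ne j$,
\[
\E V^j_{f_i}=\E U_{f_i}=p_*/C,
\]
because $f_i\in B_i$ implies $V^i_{f_i}=CU_{f_i}$. Apply the variance bound of Lemma~\ref{lem:rename} to each
of the $J$ classifiers. It shows that the accuracy of the algorithm differs by $o(1)$ in mean from
\[
\theta^\circ=\begin{cases}p_*,&\hat\imath=j,\\ p_*/C,&\hat\imath\ne j.\end{cases}
\]
The minimax risk is therefore at least the Bayes risk of estimating $\theta^\circ$ in the limiting
experiment.

\emph{The posterior.} The likelihood of an index $i$ is the product of $V^i_Y$ over the $n$ labeled
observations. It equals $C^n\prod U_Y$ if $i$ is consistent, and zero otherwise. So the posterior is uniform on
the consistent indices. The true index is consistent. By~\eqref{eq:design}, the other $J-1$ indices are
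consistent independently, each with probability $C^{-n}\le1/C\le1-1/K$. By~\eqref{eq:one}, exactly one of them
is consistent with probability at least $K^{-K/(K-1)}\ge K^{-2}$. On that event $\theta^\circ$ takes each of
its two values with posterior probability $1/2$. These values differ by $p_*(1-1/C)\ge K^{-2}$. The Bayes risk
is at least $K^{-2}\cdot K^{-4}/4$.\qed

\subsection{Proof of Theorem~\ref{thm:main}(c)}

Let $\beta=\beta(\cP)>0$. Choose $D_r\in\cP$ and finite sets $I_r$ such that $\nu_{D_r}(I_r)\to\beta$ and the
largest mass of an input in $I_r$ tends to zero. The number of marked examples will be random, so we hide one
code for each of its possible values.

For $0\le t\le n$, draw independent hidden indices $j_t$ uniformly from $[2^t+1]$. A mark is an array of bits
$\xi_{t,i}$, with $0\le t\le n$ and $i\in[2^t+1]$. The bits $\xi_{t,j_t}$ equal $1$, and all others are
independent and fair. The rule counts the number $t$ of marked examples in $S$ and finds the least $i$ such
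that $\xi_{t,i}=1$ on all of them (taking $i=1$ if there is none). It outputs the set of all marked examples
with $\xi_{t,i}=1$.

By Lemma~\ref{lem:rename}, up to $o(1)$ we may use the decoupled experiment and take the target to be $\beta$ if
$i=j_t$ and $\beta/2$ otherwise. In that experiment the hidden indices influence only the marks. Condition on
which observations are marked. The posterior of $j_t$ is uniform on the indices whose bit equals $1$ on all
marked observations, labeled or not. With probability at least $1/4$, exactly one false index passes this test
on $S$; this follows from~\eqref{eq:one} for $t\ge1$ and is certain for $t=0$. That index also passes on the
unlabeled inputs with probability at least $2^{-m}$. In this event the target has posterior variance
$\beta^2/16$. The Bayes risk is at least $2^{-m}\beta^2/64-o(1)$.

Now let $\beta(\cP)=0$, and let $\widehat D$ be the empirical distribution of $S$. At most $K/\kappa$ examples
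have an input of mass above $\kappa$. Hence
\[
\E\norm{\widehat D-D}_1\le\sqrt{K/(\kappa n)}+2\,\nu\{x:\nu(x)\le\kappa\}.
\]
The estimator $\widehat D\,G(S)$ has squared error at most $\norm{\widehat D-D}_1$. Letting $n\to\infty$ and then
$\kappa\to0$ proves $R_{n,0}(\cP)\to0$.

The final assertion of Theorem~\ref{thm:main} follows. Sufficiency comes from (a) and the second half of (c).
If $\beta(\cP)>0$, then (c) forces $m_n\to\infty$, and (b) excludes flat diffuse limits.\qed

\section{Proof of Theorem~\ref{thm:noise}}\label{sec:noise}

The estimator follows the reverse-order scheme of \citet{feldman2026amplification}. Their scheme enlarges the
sample by duplicating a point, at a cost that grows with the domain. We enlarge it with a randomly labeled
input and learn only the conditional label probabilities, which removes that dependence.

\paragraph{Adding one example.}
Given $S$, append an unused unlabeled input with a uniformly random label, and shuffle the $n+1$ points. Call
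the first $n$ of them $S'$ and the last one $Z=(X,Y)$. For $S\sim D^n$, the law of $(S',Z)$ has density
$\frac1{n+1}\sum_i\rho(z_i)$ with respect to $D^{n+1}$, where $\rho(x,y)=1/(K\eta(y\mid x))$. We have $D\rho=1$
and $0\le\rho\le1/\alpha$, so $\rho$ has variance at most $1/\alpha$. The total variation distance from
$D^{n+1}$ is therefore at most
\begin{equation}\label{eq:amplify}
\frac1{2\sqrt{\alpha(n+1)}}\le\frac1{2T}.
\end{equation}

\paragraph{The estimator.}
Put $\gamma=\sqrt{8/(KT)}$. We define randomized forecasts $Q_t(S)\colon\N\to\Delta$ recursively. Let $Q_0(S)$ be
uniform at every input. To compute $Q_{t+1}(S)$, first form $(S',Z)$ as above. Let $q=Q_t(S')$, computed with
new coins and unused unlabeled inputs, and let $g=G(S')$. Set
\[
r=g(Z)-\langle q(X),g(X,\cdot)\rangle,\qquad
Q_{t+1}(S)(x)=\Pi_\Delta\Bigl(q(x)+\gamma r\bigl(g(x,\cdot)-\tfrac12\1\bigr)\Bigr),
\]
where $\Pi_\Delta$ is the Euclidean projection onto $\Delta$. The estimator draws $t$ uniformly from
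$\{0,\dots,T-1\}$. It returns the average of $\langle Q_t(S)(x),G(S)(x,\cdot)\rangle$ over $T$ further unlabeled
inputs $x$. It uses at most $2T$ unlabeled inputs and $T$ runs of $G$, and it evaluates the forecasts at no more
than $2T$ inputs.

\paragraph{Upper bound.}
Fix $D\in\cP_\alpha$. For a forecast $q$ and a function $g$, put
\[
\Psi(q)=\sum_x\nu(x)\norm{\eta(x)-q(x)}_2^2\in[0,2],\qquad
e(q,g)=\sum_x\nu(x)\langle\eta(x)-q(x),g(x,\cdot)\rangle .
\]
For $S\sim D^n$ let $\psi_t=\E\Psi(Q_t(S))$ and $\varepsilon_t=\E\,e(Q_t(S),G(S))^2$. The projection does not
increase the distance to $\eta(x)$, the coordinates of $\eta(x)-q(x)$ sum to zero, and $\abs r\le1$. Hence
\[
\Psi(Q_{t+1}(S))\le\Psi(q)-2\gamma\,r\,e(q,g)+\gamma^2K/4 .
\]
If $(S',Z)$ had law $D^{n+1}$, we would have $\E[r\mid q,g]=e(q,g)$, and the right side would have mean
$\psi_t-2\gamma\varepsilon_t+\gamma^2K/4$. By~\eqref{eq:amplify}, passing to the true law of $(S',Z)$ changes the
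mean of the left side by at most $1/T$. Thus
\[
\psi_{t+1}\le\psi_t-2\gamma\varepsilon_t+\gamma^2K/4+1/T .
\]
Summing over $t<T$ and using $\psi_0\le1$ gives
\[
\frac1T\sum_{t<T}\varepsilon_t\le\frac1{\gamma T}+\frac{\gamma K}8=\sqrt{\frac K{2T}} .
\]
The final averaging adds a variance of at most $1/(4T)$. The risk is at most
$\sqrt{K/(2T)}+1/(4T)\le\sqrt{K/T}$.

\paragraph{Lower bound.}
Let $x$ be uniform on $\{1,2\}^J$ with $J=2^n+1$, and let $j$ be a uniform hidden index. The label is $x_j$,
except that with probability $\alpha$ it is redrawn uniformly from $[K]$. The algorithm outputs the first
coordinate that agrees with all labels in $S$, or the first coordinate if there is none. Tell the estimator
whether any label was redrawn. With probability $(1-\alpha)^n$ none was, and then the posterior is uniform on
the agreeing coordinates. By~\eqref{eq:one}, there are exactly two of them with conditional probability at least
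$1/4$. The two possible test errors differ by $(1-\alpha)/2$, so the posterior variance is $(1-\alpha)^2/16$. The
marginal does not depend on $j$, so unlabeled inputs do not help. This gives the bound $(1-\alpha)^{n+2}/64$.

For the last assertion, if $\alpha_nn\to\infty$, take $T=\lfloor\min\{\sqrt{\alpha_nn},m_n/2\}\rfloor$. If instead
$\alpha_nn$ is bounded along a subsequence and $\alpha_n\le1/2$, the lower bound stays away from zero along that
subsequence.\qed

\section{Related work and discussion}\label{sec:related}

\citet{gastpar2024fantastic,gastpar2024which} connected the estimation of test error with the existence of tight
generalization bounds, and proved impossibility results based on parities, linear functions over finite fields
and nearly orthogonal functions. Parities and linear functions on uniform inputs have deterministic and
essentially uniform labels, so their label laws are flat by Proposition~\ref{prop:flat}(c).
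Theorem~\ref{thm:main}(a) shows that this is not an accident of the constructions. Once unlabeled inputs are
available, every hard family must approach a flat law. The device of leaving exactly two candidates at sample
size $n$ comes from these works and from \citet{feldman2026unified}; see also \citet{elder2016} for a Bayesian
formulation. Theorem~\ref{thm:main}(b) carries it over to every flat law.

The closest positive results are those of \citet{feldman2026amplification}. They combine sample amplification
\citep{axelrod2020} with online learning, and they also show that randomizing the sample size reduces the
dependence on the domain size to a logarithm. The recursion and the potential argument of
Section~\ref{sec:noise} are theirs. Adding randomly labeled inputs to a training set was used by
\citet{garg2021} to certify upper bounds on test error.

Theorem~\ref{thm:main}(a) applies in situations where amplification is impossible. Take a uniform marginal on a
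very large set, with deterministic binary labels of which a uniformly random quarter equal $1$. A genuine sample
of size $n+1$ has distinct, correctly labeled inputs with probability close to one. To imitate it from $n$
examples, a procedure must guess the label of a new input, and it succeeds with probability at most $3/4+o(1)$
however many unlabeled inputs it sees. No amplifier has vanishing error here, yet Corollary~\ref{cor:binary}
covers the family. The reason is that the test function in Lemma~\ref{lem:exchange} may depend on $D$, so it
need not correspond to anything an estimator could do to the sample.

Several ingredients of Section~\ref{sec:upper} are standard. Bounding posterior correlations by a drop in
conditional entropy, as in Lemma~\ref{lem:calibration}, is the argument behind the pinning lemma of
\citet{montanari2008} and the correlation rounding of \citet{raghavendra2012}. The choice of a quiet scale is an
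entropy-increment argument of the kind used for regularity lemmas \citep{tao2006}. Flatness is an analogue of
zero dispersion in channel coding \citep{polyanskiy2010}, and the smoothing of a transition by random
fluctuations is familiar from disordered systems \citep{aizenman1990}. \citet{nilesweed2021} give conditions for
all-or-nothing transitions in noiseless models, on windows of width $o(n)$. Lemma~\ref{lem:structure} concerns a
drop within a single observation, and it constrains such a drop under an arbitrary prior.

\paragraph{Open problems.}
The true rate in Theorem~\ref{thm:main}(a) is unknown. For binary labels with Bayes error bounded below, we do
not know whether it is polynomial in $\min\{n,m\}$, as it is under uniform noise. An efficient estimator for
noiseless imbalanced problems would also be of interest, since it could not rest on amplification.
Theorem~\ref{thm:noise} suggests asking how fast a general family may approach a flat law as $n$ grows, for
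instance whether it is enough that $n$ times the Bayes error tends to infinity. Families that are not symmetric,
such as those realizable by a given hypothesis class, are covered only by our sufficient conditions. The
characterization of individual rules asked for by \citet{yi2026} also remains open.

\end{document}
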